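# Mok's uniformization theorem without the Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the generalized Frankel conjecture that uses no geometric flow. A first-order computation shows that the tangent vectors to minimal rational curves are preserved by parallel transport in the given metric. The Frankel conjecture itself is not assumed.

## 1. Introduction

**Theorem 1 (Mok).** *Let $(M,h)$ be a compact Kähler manifold with nonnegative holomorphic bisectional curvature. Its universal cover is isometrically biholomorphic to*
$$(\mathbb C^k,g_0)\times(\mathbb P^{N_1},\theta_1)\times\dots\times(\mathbb P^{N_l},\theta_l)\times(M_1,g_1)\times\dots\times(M_p,g_p).$$
*Here $g_0$ is Euclidean, the $\theta_i$ are Kähler metrics with nonnegative bisectional curvature, and the $(M_j,g_j)$ are irreducible compact Hermitian symmetric spaces of rank at least $2$.*

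*In particular, if $M$ is simply connected and $b_2(M)=1$, then $M$ is biholomorphic to projective space, or $(M,h)$ is an irreducible compact Hermitian symmetric space of rank at least $2$.*

### Previous proofs

The case of positive curvature, Frankel's conjecture, is due to Mori [Mor] and Siu–Yau [SY]. After work of Howard–Smyth–Wu [HSW], Bando [Ba] and Cao–Chow [CC], Mok [Mok] proved Theorem 1. He evolved the metric by the Kähler–Ricci flow. From curvature identities supplied by the flow, he deduced that the tangents to minimal rational curves form a holonomy-invariant set. He then applied the Berger–Simons theorem.

Gu [Gu] found a much shorter proof, which was extended by Gu–Zhang [GZ] and streamlined by Wilking [W]. This is the simplest earlier proof known to me. Besides the splitting and holonomy theorems, it needs:

1. short-time existence for the Kähler–Ricci flow;
2. preservation of the curvature condition, by a second variation argument and Hamilton's maximum principle;
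3. the Brendle–Schoen strong maximum principle for degenerate equations [BS], with a quantitative second variation inequality;
4. the Frankel conjecture.

### What is new

The proof below dispenses with 1–3. In place of 4, it quotes only the basic facts on rational curves with which Mori's proof of 4 begins. It does not use later characterizations of projective space, such as [CMS]. Theorem 1 reduces in a standard way to the following statement, which we prove directly.

**Theorem 2.** *Let $X$ be a Fano manifold of dimension $n$ with a Kähler metric of nonnegative bisectional curvature. If the holonomy group is transitive on the unit sphere, then $X$ is biholomorphic to $\mathbb P^n$.*

The main new point is Lemma 3. Consider the map $f\mapsto f'(0)$ from the space of rational curves to $TX$. At every curve, the image of its differential contains the horizontal space of the Levi-Civita connection. The only analysis needed for this is that subharmonic functions on $\mathbb P^1$ are constant. The second new point is Step 2 of §4, which lets us use the same fact for a hypersurface in the space of curves.

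The plan of applying Berger–Simons to tangents of rational curves is Mok's. The ingredients of Lemma 3 are also familiar: see [Mok, LT] for the vanishing of curvature on the trivial summands of $f^*TX$, and [HM] for the role of the positive summands. Step 4 of §4 is Mori's argument, included for completeness.

## 2. Quoted results

Besides textbook complex and algebraic geometry, we use two Riemannian theorems and four facts on rational curves.

**Splitting** (Cheeger–Gromoll [CG] and de Rham [KN, IX.8]). The universal cover of a compact Kähler manifold with $\mathrm{Ric}\ge0$ is a Kähler product of a flat $\mathbb C^k$ and compact simply connected Kähler manifolds with irreducible holonomy.

**Holonomy** (Berger [Be], Simons [S]). Suppose a complete simply connected Riemannian manifold has irreducible holonomy that is not transitive on the unit sphere. Then it is a symmetric space of rank at least $2$.

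Now let $X$ be any Fano manifold, with holomorphic tangent bundle $TX$. A *rational curve* is a nonconstant morphism $f:\mathbb P^1\to X$. Its *degree* is the degree of $E_f=f^*TX$, which is positive. The following facts go back to [Mor].

**(M1)** $X$ contains a rational curve [D, Thm. 3.4].

Let $d$ be the least degree of a rational curve, and let $H$ be the space of morphisms $\mathbb P^1\to X$ of degree $d$. The group $G=\operatorname{Aut}\mathbb P^1$ acts on $H$ by reparametrization.

**(M2)** $H$ is a quasi-projective scheme. If $H^1(E_f)=0$, then $H$ is smooth at $f$, with tangent space $H^0(E_f)$ [D, Ch. 2].

**(M3)** (Bend-and-break.) For $x\ne y$, the set $\{f\in H: f(0)=x,\ f(\infty)=y\}$ has dimension at most $1$ [D, Prop. 3.2].

**(M4)** Let $H_x$ be a component of the normalization of $\{f\in H:f(0)=x\}$, and let $B\subset G$ be the stabilizer of $0$. Then $H_x$ is a principal $B$-bundle over a compact variety $H_x/B$ [K, II.2.14–2.16].

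Both (M3) and (M4) express the fact that a curve of least degree cannot break into pieces.

## 3. Two lemmas

In §§3–4, $X$ is Fano of dimension $n$ and carries a Kähler metric with $R(v,\bar v,w,\bar w)\ge0$ for all $v,w$. Its Levi-Civita connection $\nabla$ is the Chern connection of $TX$.

In holomorphic coordinates, a tangent vector $(\dot x,\dot w)$ to the total space $TX$ at $(x,w)$ is determined by the pair
$$\big(\dot x^k,\ \ \dot w^k+\Gamma^k_{ij}\,\dot x^i w^j\big)\in T_xX\oplus T_xX. \tag{1}$$
It is *horizontal* if the second entry vanishes. Horizontal paths in $TX$ are parallel vector fields along paths in $X$.

Let $z$ be the affine coordinate on $\mathbb P^1$ and put $f'=df(\partial_z)$. Define the morphism
$$\tau:H\to TX,\qquad \tau(f)=(f(0),f'(0)).$$
For $f\in H$, write $E_f=\bigoplus_{i=1}^n\mathcal O(a_i)$ and $q(f)=h^0(E_f^*)$.

**Lemma 3.** *For every $f\in H$, all $a_i\ge0$. Hence $H$ is smooth of dimension $n+d$, and $q(f)$ is the number of $a_i$ equal to $0$. The image of $d\tau_f$ has dimension $2n-q(f)$ and contains all horizontal vectors at $\tau(f)$.*

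*Proof.* Let $\xi=\langle\,\cdot\,,w\rangle$ be a holomorphic section of $E_f^*$. Then
$$\partial_z\partial_{\bar z}|\xi|^2=|\nabla_z\xi|^2+R(f',\overline{f'},w,\bar w)\ge0. \tag{2}$$
So $|\xi|^2$ is subharmonic on $\mathbb P^1$, hence constant, and (2) shows that $\xi$ is parallel. In particular a nonzero $\xi$ has no zeros, so no $a_i$ is negative. By (M2), $H$ is smooth of dimension $h^0(E_f)=n+d$.

Write $E_f=P\oplus\mathcal O^{q}$, where $P$ is the sum of the positive summands, and let $x=f(0)$. For $s\in T_fH=H^0(E_f)$ we have $d\tau_f(s)=(s(0),s'(0))$ in coordinates. Since $\Gamma^k_{ij}=\Gamma^k_{ji}$, the corresponding pair (1) is
$$d\tau_f(s)=\big(s(0),\ \nabla_zs(0)\big).$$

The projections $\xi_1,\dots,\xi_q:E_f\to\mathcal O$ onto the trivial summands are parallel. The holomorphic functions $\xi_j(s)$ on $\mathbb P^1$ are constant. Therefore
$$\xi_j(\nabla_zs)=\partial_z\big(\xi_j(s)\big)=0,$$
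so $\nabla_zs(0)$ lies in the fibre $P_0$.

Conversely, $s(0)$ can be any vector, because all $a_i\ge0$. The summands of $P$ have positive degree, so by adding a section of $P$ that vanishes at $0$ we can change $\nabla_zs(0)$ by any element of $P_0$. Thus the image of $d\tau_f$ is exactly $T_xX\oplus P_0$. ∎

The next lemma integrates this tangency. It does not involve curvature.

**Lemma 4.** *Let $S$ be a smooth irreducible variety and $\psi:S\to TX$ a morphism. Suppose that at every point the image of $d\psi$ contains the horizontal vectors. Then $C=\overline{\psi(S)}$ is invariant under parallel transport.*

*Proof.* By Chevalley's theorem, $C$ is an irreducible variety, and $\psi(S)$ contains a smooth dense Zariski open subset $C^\circ$ of $C$. Horizontal vectors at points of $C^\circ$ are tangent to $C^\circ$. Put $Z=C\setminus C^\circ$.

Given a smooth path $[0,1]\to X$, extend its velocity to a time-dependent vector field on $X$. Let $\varphi_t$ be the flow of the horizontal lift of this field to $TX$. It is parallel transport along the flow lines, so it exists for all $t\in[0,1]$.

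Since $\dim_{\mathbb R}Z\le\dim_{\mathbb R}C-2$, the set $\bigcup_t\varphi_t^{-1}(Z)$ has Hausdorff dimension at most $\dim_{\mathbb R}C-1$. So the points $c\in C^\circ$ whose trajectories miss $Z$ are dense in $C$. For such $c$, the set $\{t:\varphi_t(c)\in C\}$ is closed. It is also open, because the lifted field is tangent to $C^\circ$. Hence $\varphi_1(c)\in C$, and by continuity $\varphi_1(C)\subset C$. ∎

## 4. Proof of Theorem 2

Define $e:H\to X\times X$ by $e(f)=(f(0),f(\infty))$. By (M3), $n+d=\dim H\le2n+1$, so $d\le n+1$. The kernel of $de_f$ consists of the sections of $E_f$ that vanish at $0$ and $\infty$. It contains the nonzero section $zf'$, so
$$\dim\ker de_f=\sum_{a_i>0}(a_i-1)=d-n+q(f)\ \ge 1. \tag{3}$$

Steps 1–3 show that $q$ vanishes identically on $H$. Suppose instead that the Zariski closed set $\{q>0\}$ is nonempty, and let $\Sigma$ be an irreducible component of it. Since $G$ is connected, it preserves $\Sigma$.

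**Step 1. $\Sigma$ has codimension at most one in $H$.**

If $d\le n$, then $q>0$ everywhere by (3), so $\Sigma$ is a component of $H$. If $d=n+1$, then by (3) the set $\{q>0\}$ is where
$$de:\ TH/\langle zf'\rangle\longrightarrow e^*T(X\times X)$$
is not injective. Both bundles have rank $2n$, so this is the zero set of a determinant.

Let $q_0\ge1$ be the minimum of $q$ on $\Sigma$. Let $S$ be the set of smooth points of $\Sigma$ where $q=q_0$. It is $G$-invariant, dense and Zariski open in $\Sigma$.

**Step 2. There is an $f\in S$ with $d\tau(T_fS)=d\tau(T_fH)$.**

Suppose not. Then $\Sigma$ has codimension one, so $d=n+1$. Moreover, for every $f\in S$ the hyperplane $T_fS$ contains $\ker d\tau_f$, the space of sections vanishing to second order at $0$. By $G$-invariance, $T_fS$ contains every section that vanishes to second order at some point of $\mathbb P^1$.

Any section $s$ vanishing at $0$ and $\infty$ is a difference of two such sections:
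$$s=\frac{(z+1)^2}{4z}\,s-\frac{(z-1)^2}{4z}\,s .$$
So $\ker de_f\subset T_fS$ for all $f\in S$. By (3), $e|_S$ has constant rank and its fibres have dimension $1+q_0\ge2$. But $S$, being $G$-invariant, contains a curve with $f(0)\neq f(\infty)$. This contradicts (M3).

**Step 3. The holonomy gives a contradiction.**

By Lemma 3, $d\tau(T_fH)$ has dimension $2n-q_0$ for every $f\in S$. So the equality in Step 2 says that $\tau|_S$ has the largest possible rank at $f$. It therefore holds on a dense Zariski open set $S'\subset S$. By Lemmas 3 and 4,
$$C=\overline{\tau(S')}=\overline{\tau(\Sigma)}$$
is invariant under parallel transport, and $\dim C=2n-q_0<2n$.

Since $\Sigma$ is $G$-invariant, $C$ contains a nonzero tangent vector together with all its multiples. Transitivity of the holonomy then gives $C=TX$, a contradiction.

Thus $q\equiv0$. By (3) we get $d=n+1$ and
$$E_f\cong\mathcal O(2)\oplus\mathcal O(1)^{n-1}\qquad\text{for every } f\in H. \tag{4}$$

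**Step 4 (Mori). Condition (4) implies $X\cong\mathbb P^n$.**

We may assume $n\ge2$, since the only Fano curve is $\mathbb P^1$. By (4), the nonzero map $df:\mathcal O(2)\to E_f$ vanishes nowhere, so every $f\in H$ is an immersion. By Lemma 3, $\tau$ is a submersion.

Fix a point $x$ on one of these curves. Then $\{f\in H:f(0)=x\}$ is smooth of dimension $n+1$. Let $H_x$ be one of its components. By (M4), $K=H_x/B$ is a compact connected manifold of dimension $n-1$. The map $[f]\mapsto[f'(0)]$ from $K$ to the space $\mathbb P^{n-1}$ of lines in $T_xX$ is a submersion. So it is a covering, and hence an isomorphism.

The $\mathbb P^1$-bundle $U=(H_x\times\mathbb P^1)/B$ over $K$ has the section $\sigma=\{z=0\}$. The evaluation map $\mathrm{ev}:U\to X$, $[f,z]\mapsto f(z)$, contracts $\sigma$ to $x$. Its differential identifies the normal bundle of $\sigma$ with the tautological bundle $\mathcal O(-1)$ on $K=\mathbb P^{n-1}$. So $U$ is the bundle of lines in an extension
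$$0\to\mathcal O\to W\to\mathcal O(-1)\to0,$$
with $\sigma$ given by $\mathcal O$. The extension splits, since $H^1(\mathbb P^{n-1},\mathcal O(1))=0$. Thus $U$ is the blow-up of $\mathbb P^n$ at a point $o$, with exceptional divisor $\sigma$, and $\mathrm{ev}$ descends to a holomorphic map $F:\mathbb P^n\to X$.

By (4), the sections of $E_f$ vanishing at $0$ generate $E_f$ at every other point. So $\mathrm{ev}$ is a submersion off $\sigma$, and the Jacobian of $F$ can vanish only at $o$. As $n\ge2$, it vanishes nowhere, and $F$ is the universal covering of $X$. Every automorphism of $\mathbb P^n$ has a fixed point, so the deck group is trivial and $F$ is an isomorphism. ∎

## 5. Proof of Theorem 1

Nonnegative bisectional curvature implies $\mathrm{Ric}\ge0$, so the splitting theorem applies. Let $(X,\omega)$ be one of the compact simply connected irreducible factors. It has nonnegative bisectional curvature.

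If the holonomy of $X$ is not transitive on the unit sphere, then $X$ is a symmetric space of rank at least $2$. It is Hermitian symmetric because it is Kähler.

If the holonomy is transitive, then by Theorem 2 it suffices to show that $X$ is Fano. This is classical [BG, HSW], and we recall the argument. Let $\eta$ be the harmonic $(1,1)$-form representing $c_1(X)$. At each point, diagonalize it in a unitary frame, with eigenvalues $\lambda_i$. The Bochner formula reads
$$\int_X\Big(|\nabla\eta|^2+c\sum_{i<j}R_{i\bar ij\bar j}(\lambda_i-\lambda_j)^2\Big)=0,$$
where $c>0$ is a normalizing constant. So $\eta$ is parallel, and irreducibility gives $\eta=\lambda\omega$ for a constant $\lambda$.

This constant is a positive multiple of the integral of the scalar curvature $\sum_{i,j}R_{i\bar ij\bar j}$. All terms of this sum are nonnegative in every unitary frame. If $\lambda=0$, all holomorphic sectional curvatures would vanish and $X$ would be flat. This is impossible, since $X$ is compact and simply connected. So $\lambda>0$, and $X$ is Fano by Kodaira's embedding theorem.

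This proves the product decomposition. If $M$ is simply connected, then $k=0$ by compactness. If also $b_2(M)=1$, there is only one factor, since each factor contributes to $b_2$. ∎

## 6. Remarks

1. The proof of Theorem 2 uses curvature only in (2). There $w\perp f'$, because $\xi\circ df$ is a holomorphic $1$-form on $\mathbb P^1$ and so vanishes. Hence Theorem 2 holds under a weaker hypothesis: $R(v,\bar v,w,\bar w)\ge0$ whenever $v$ is tangent to a rational curve of least degree and $w\perp v$. In particular, it holds for nonnegative orthogonal bisectional curvature, the condition treated by the flow in [GZ, W].

2. Gu's proof, combined with [SY], is entirely analytic, whereas ours uses algebraic families of curves. Reduction to positive characteristic enters only through the classical proof of (M1). An analytic proof of (M1) is given in the recent preprint [DGX].
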